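\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Orbital Magnetism of Disordered Mesoscopic Metals\\ at Arbitrary $\omega_c\tau$ and $T\tau$}\\ \ \\
{\bf Abstract}
\end{center}

The correlation function of the sample-to-sample fluctuations of the grand potential of a two-dimensional disordered metal is derived, to leading order in $1/k_F\ell$, for any $T\tau$ and any $\omega_c\tau$, quantizing fields included. At low temperature and fixed density the variance of the orbital susceptibility is proportional to $D^3(7+30\theta^2+15\theta^4)/T$, where $D$ is the diffusion coefficient and $\theta=\sigma_{xy}/\sigma_{xx}$. In weak fields the whole crossover from diffusive to ballistic motion is found explicitly. This fixes the coefficient of the known $T^{-7/2}$ law for the rms susceptibility, and shows that a $T^{-2}$ law replaces it well below the Fermi energy. The fluctuations of the susceptibility tensor in three dimensions are obtained at any Hall angle.\\

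\noindent{\bf 1. Introduction}

The orbital susceptibility $\chi$ of a small disordered conductor depends on where its impurities are. The rms fluctuation $\delta\chi=\langle\Delta\chi^2\rangle^{1/2}$ can greatly exceed the Landau value $\chi_0$ [1--3]. For a two-dimensional diffusive sample of size $L$, larger than the thermal length $L_T$, Raveh and Shapiro [3] found $\delta\chi=1.67\,\chi_0k_F\ell\,L_T/L$, where $\ell=v_F\tau$ is the mean free path.

Shapiro [4] took the calculation beyond the diffusion approximation. He obtained $\delta\chi\propto T^{-7/2}$ for $T\tau\gg1$, and showed that the variance levels off at half of its zero-field value once the field has suppressed the cooperon. His theory assumes straight flights between collisions, $\omega_c\tau\ll1$. It leaves open the coefficient of the ballistic law, the de Haas--van Alphen regime, and the three-dimensional problem beyond linear response.

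Later work has dealt with weakly disordered billiards [5], temperatures below the level spacing [6], and rings penetrated by the field [7]. To our knowledge the restriction $\omega_c\tau\ll1$ has not been lifted. Conductance fluctuations, on the other hand, have been studied at $\omega_c\tau>1$. There the field was found to act in the bulk through the diffusion coefficient [8], while the Hall angle enters through the edges [9,10].

We remove this restriction and settle the three questions above. We find that the Hall angle does enter in the bulk. We also find that the diagrams with one and two impurities, which are field independent for straight flights, dominate in wide ranges of parameters.

The model is that of [4]: non-interacting electrons with two degenerate spin states, in a Gaussian potential with
$\langle V({\bf r})V({\bf r}')\rangle=w\,\delta({\bf r}-{\bf r}')$ and $w=1/m\tau$. We set $\hbar=1$ and absorb $e/c$ into $B$. Then $\omega_c=B/m$ and $\chi_0=1/12\pi m$. We also use $R=v_F/\omega_c$, $D_0=v_F\ell/2$, $L_T=(D_0/T)^{1/2}$ and $\ell_T=v_F/T$. The sample is large, so only the bulk term is kept. The energies $T$, $\omega_c$ and $1/\tau$ are all small compared with the chemical potential $\mu$. We work in the impurity diagram technique and estimate the omitted diagrams by power counting; mathematical rigor is not claimed.

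Sec.~2 gives estimates. The general formula is derived in Sec.~3. It is evaluated in Sec.~4 for low temperature and any field, and in Sec.~5 for weak field and any temperature. Sec.~6 treats three dimensions, and Sec.~7 concludes.\\

\noindent{\bf 2. Qualitative Considerations}

The estimates of this section serve only as a guide. Fluctuations of the grand potential $\Omega$ come from closed paths of duration $t\sim1/T$. In a diffusive metal each region of area $Dt$ adds a random term of order $T$. A derivative with respect to $B$ multiplies this term by the enclosed area ${\cal A}$, so that $\langle\Delta\chi^2\rangle\sim T^3\overline{{\cal A}^4}/DL^2$.

For straight flights ${\cal A}$ has a random sign and is of order $Dt$. A curved flight adds the segment between its arc and its chord, and all these segments have the same sign. The area therefore acquires a mean value $D_Ht$, where $D_H$ turns out to be the Hall diffusion coefficient. Since the mean and the spread both grow linearly in $t$, the ratio $D_H/D$ remains in the answer however low the temperature is.

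For $T\tau\gg1$ each collision costs a factor $\ell_T/\ell$ in the variance. The simplest straight path that encloses flux is a triangle, and it yields the $T^{-7/2}$ law [4]. With curvature, a path between just two impurities encloses a thin lens and has a magnetic phase of order $B^2\ell_T^3/k_F$. At $B=0$ the second derivative of this phase is smaller by $1/k_F\ell_T$ than the squared area of a triangle, but one collision is saved. The lens wins when $(k_F\ell_T)^{-2}>\ell_T/\ell$, i.e.\ for $T\tau>(k_F\ell)^{2/3}$.

Finally, the spatial average of $V$ shifts $\mu$ by a random amount of order $\sqrt w/L$. This is harmless while $\langle\chi\rangle$ is independent of $\mu$, but not when it oscillates.\\

\noindent{\bf 3. Theory}

We write $\Omega=-2T\sum_\epsilon{\rm Tr}\ln(H-\mu-i\epsilon)$, where $\epsilon$ runs over the fermionic Matsubara frequencies, and $\chi=-L^{-2}\partial^2\Omega/\partial B^2$. Let the indices $i=1,2$ refer to the same sample at $(\mu_i,B_i)$. Then
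\begin{equation}
\langle\Delta\chi_1\Delta\chi_2\rangle=\frac1{L^2}\frac{\partial^4C}{\partial B_1^2\,\partial B_2^2},\qquad
C\equiv\frac{\langle\Delta\Omega_1\Delta\Omega_2\rangle}{L^2}. \tag{1}
\end{equation}
This also covers a fixed electron density $n_e$. To first order in $\Delta\Omega\propto L$, the change of the free energy at fixed density equals the change of $\Omega$ at fixed $\mu$, and the second order is $O(L^0)$. One has only to substitute $\mu_i=\bar\mu(B_i)$, the chemical potential giving the prescribed average density, before differentiating.

Let us sort the diagrams by the number $n$ of impurity lines that join the two electron loops. Wick's theorem gives
\begin{equation}
C=\frac1{L^2}\sum_{n\ge1}\frac{w^n}{n!}\int d^2r_1\cdots d^2r_n\prod_{i=1,2}
\left\langle\frac{\delta^n\Omega_i}{\delta V({\bf r}_1)\cdots\delta V({\bf r}_n)}\right\rangle . \tag{2}
\end{equation}
The first variation is the average density and the second is the static polarization operator $\Pi$. Hence, without approximation,
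\begin{equation}
C=C_1+C_2+C_3,\qquad C_1=w\,n_{e1}n_{e2},\qquad
C_2=\frac{w^2}2\int\frac{d^2q}{(2\pi)^2}\,\Pi_1(q)\Pi_2(q), \tag{3}
\end{equation}
where $C_3$ collects all $n\ge3$. We now find $\Pi$ and $C_3$ for $k_F\ell\to\infty$ at fixed $T\tau$ and $\omega_c\tau$.

{\it Green's function.} In this limit the self-consistent Born approximation (SCBA) holds for the average Green's function [11,12]. It is the clean function at the shifted energy $\omega_cx=\mu+i\epsilon-\Sigma$, and has the form $G=e^{i\phi_B({\bf r},{\bf r}')}g(|{\bf r}-{\bf r}'|)$. Here $\phi_B$ is the integral of the vector potential along the chord. The time-dependent propagator is
$$\frac{B}{4\pi i\sin(\omega_ct/2)}\exp\left[\frac i4Br^2\cot\frac{\omega_ct}2\right],$$
and it changes sign after each cyclotron period. Integrating it over time, summing over the periods, and putting $\omega_ct=\pi+\psi$, we get
\begin{equation}
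g(r)=-\frac m{8\pi\cos\pi x}\int_{-\pi}^{\pi}\frac{d\psi}{\cos(\psi/2)}
\exp\left[ix\psi-\frac i4Br^2\tan\frac\psi2\right]. \tag{4}
\end{equation}
The self-energy is $wg(0)=(2\pi\tau)^{-1}\sum_k(x-k-\frac12)^{-1}$. Up to a real constant, which is absorbed into $\mu$,
\begin{equation}
\Sigma=-\frac1{2\tau}\tan\pi x . \tag{5}
\end{equation}
Since $x\simeq BR^2/2$ is large, (4) can be evaluated by stationary phase. For $r<2R$ there are two stationary points $\pm\psi$, with $r=2R\cos(\psi/2)$, and
\begin{equation}
g(r)=-\frac{m\cos(\Theta-\pi/4)}{2\cos\pi x\,\sqrt{\pi x\sin\psi}},\qquad\Theta=x(\psi-\sin\psi). \tag{6}
\end{equation}
For $r>2R$ the function is exponentially small.

{\it Selection of diagrams.} Absorb the SCBA insertions into $G$ and shrink every remaining impurity line to a point. A diagram becomes a connected graph with four lines meeting at each vertex. At separations of order $\ell$, each vertex brings a factor $w\ell^2$ and two lines, each of size $m(k_F\ell)^{-1/2}$. The product is of order unity, so graphs are distinguished only by the phases of their lines, which are of order $k_F\ell$.

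These phases cancel identically only if the lines can be grouped into pairs with common end points. In any other graph the integral comes from special configurations:
\begin{itemize}
\item Three or more vertices lie on one classical orbit. Each transverse Fresnel integration then costs $(k_F\ell)^{-1/2}$.
\item Two vertices lie within a wavelength of each other. This costs $wm^2/k_F^2=(k_F\ell)^{-1}$.
\end{itemize}
These estimates hold up to logarithms. A graph with $n$ vertices that collapses altogether is of relative order $(k_F\ell)^{2-n}$, which is why $n=1,2$ were set apart in (3). Field derivatives do not change the ordering, because both the flux scale $\ell^{-2}$ and the de Haas--van Alphen period $2/R^2$ are of the same order in $k_F\ell$.

A connected four-valent graph with paired lines is a ring of double links. At each vertex of the ring the two electron lines either pass through or turn back. If they turn back at $h\ge1$ vertices, the ring consists of $h$ loops. Two loops thus arise in exactly two ways.

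The first way is $h=2$. The loops then share two vertices, and each loop is a ladder. This contributes to $C_2$, with
\begin{equation}
\Pi(q)=\frac{2T}w\sum_\epsilon\frac{P(q)}{1-P(q)},\qquad
P(q)=w\int d^2r\,e^{i{\bf qr}}g^2(r). \tag{7}
\end{equation}
Here (4) is used for $g$. The asymptotic form (6) would make $C_2$ diverge logarithmically at $r=0$ and $r=2R$; the exact form cuts this off at $\ln k_F\ell$.

The second way is $h=0$. Both loops then go round the ring, in opposite directions or in the same direction. These are the diffuson and cooperon series [13,14]. The $n$-th order term of $\Omega$ is $(2T/n)\sum_\epsilon{\rm Tr}(GV)^n$, and for $n\ge3$ there are $n$ contractions of each kind. Therefore
\begin{equation}
C_3=\frac{4T^2}{L^2}\sum_{\epsilon_1,\epsilon_2}\sum_\pm\sum_{n\ge3}\frac1n{\rm Tr}P_\pm^n,\qquad
P_\pm({\bf r},{\bf r}')=e^{i\phi_{b_\pm}}\,w\,g_1g_2, \tag{8}
\end{equation}
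with $b_\pm=B_1\pm B_2$. In a quantizing field, frequencies of equal sign must be kept as well as those of opposite sign.

{\it Eigenvalues.} Only the slowly varying part of $g_1g_2$ survives in (8). Write $b\equiv b_-$. By stationarity, $\partial\Theta/\partial x=\psi$ and $\partial\Theta/\partial B=-\frac12R^2\sin\psi$. Also $d^2r=2\pi R^2\sin\psi\,d\psi$. Eq.~(6) then gives
\begin{equation}
w\,g_1g_2\,d^2r\ \to\ \frac{\cos\left[(x_1-x_2)\psi-\frac12bR^2\sin\psi\right]}
{2\omega_c\tau\cos\pi x_1\cos\pi x_2}\,d\psi . \tag{9}
\end{equation}
Let ${\cal L}_N(u)=e^{-u/2}L_N(u)$, where $L_N$ is the Laguerre polynomial. The projector on the $N$-th Landau level in a field $b$ has the kernel $(|b|/2\pi)e^{i\phi_b}{\cal L}_N(|b|r^2/2)$. Any kernel $e^{i\phi_b}f(r)$ is a combination of these projectors, with eigenvalues $\int d^2r\,f(r){\cal L}_N(|b|r^2/2)$. Consequently
\begin{equation}
C_3=4T^2\sum_{\epsilon_1,\epsilon_2}\sum_\pm\frac{|b_\pm|}{2\pi}\sum_{N\ge0}\Phi(\lambda_N^\pm),\qquad
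\Phi(\lambda)=-\ln(1-\lambda)-\lambda-\frac{\lambda^2}2, \tag{10}
\end{equation}
\begin{equation}
\lambda_N^\pm=\int_0^\pi d\psi\,
\frac{\cos\left[(x_1-x_2)\psi-\frac12bR^2\sin\psi\right]}{2\omega_c\tau\cos\pi x_1\cos\pi x_2}\,
{\cal L}_N\!\left(|b_\pm|R^2(1+\cos\psi)\right). \tag{11}
\end{equation}
Eqs.~(3)--(5), (7), (10) and (11) are the general solution. The sum over $N$ converges, and the frequency sums converge after the differentiation in (1). The cooperon term matters only for $\omega_c\tau\ll1$.

For $\epsilon_1>0>\epsilon_2$ there is a more transparent form. Write the integral in (11) as half the integral of an exponential over $(-\pi,\pi)$, put $\psi=\omega_ct-\pi$, and extend the range to $0<t<\infty$ using periodicity. This produces a factor $-i\sin\pi(x_1-x_2)$, which combines with the denominator into a difference of the tangents (5). Using $x_1-x_2=(\mu_1-\mu_2+i\omega-\Sigma_1+\Sigma_2)/\omega_c-bR^2/2$, we obtain
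\begin{equation}
\lambda_N^\pm=\gamma\int_0^\infty dt\,e^{-[\gamma+\omega-i(\mu_1-\mu_2)]t-ibS(t)}\,
{\cal L}_N\!\left(|b_\pm|\rho^2(t)/2\right). \tag{12}
\end{equation}
Here $\gamma=i(\Sigma_1-\Sigma_2)$ and $\omega=\epsilon_1-\epsilon_2=2\pi Tp$, where each $p\ge1$ occurs $p$ times. The functions
\begin{equation}
\rho(t)=2R\sin\frac{\omega_ct}2,\qquad S(t)=\frac{R^2}2(\omega_ct-\sin\omega_ct) \tag{13}
\end{equation}
are the chord of a flight and the area between its arc and its chord. At $b=0$ the diffuson eigenvalue reduces to $\gamma/[\gamma+\omega-i(\mu_1-\mu_2)]$, as particle conservation requires. For $\omega_c\to0$, Eq.~(12) becomes the straight-flight eigenvalue of [4,15].\\

\noindent{\bf 4. Results and Discussion: Arbitrary Field}

Let $T\tau\to0$ at fixed $\omega_c\tau$, with $\mu$ away from the gaps and band edges of the SCBA spectrum. The cooperon is absent. The rate $\gamma$ tends to $-2\,{\rm Im}\,\Sigma(\mu+i0)$, and the density of states is $\nu=m\gamma\tau/\pi$.

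The leading term comes from eigenvalues close to unity. We expand (12) in $\omega$, $\mu_1-\mu_2$ and $b$, using ${\cal L}_N(u)\simeq1-(N+\frac12)u$:
\begin{equation}
\gamma(1-\lambda_N^-)=\omega-i\eta+D|b|(2N+1),\qquad\eta=\mu_1-\mu_2-D_Hb . \tag{14}
\end{equation}
The coefficients are averages over one flight, with the weight $\gamma e^{-\gamma t}$:
\begin{equation}
D=\frac\gamma4\,\overline{\rho^2}=\frac{v_F^2\gamma}{2(\gamma^2+\omega_c^2)},\qquad
D_H=\gamma\,\overline S=\frac{\omega_c}\gamma\,D . \tag{15}
\end{equation}
These are the longitudinal and Hall diffusion coefficients of the SCBA [11,12].

Represent the logarithm in (10) as $\int dt\,t^{-1}e^{-\gamma(1-\lambda)t}$. The sum over $N$ gives $1/(2\sinh D|b|t)$, and $\sum_ppe^{-2\pi Tpt}=1/(4\sinh^2\pi Tt)$. Adding the complex conjugate term, with $\epsilon_1<0<\epsilon_2$, we find
\begin{equation}
C_3\simeq\frac{T^2}{2\pi D}\int_0^\infty\frac{dt}{t^2\sinh^2\pi Tt}\,\frac{Dbt}{\sinh Dbt}\,\cos\eta t . \tag{16}
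\end{equation}
For $D_H=0$ this has the familiar weak-field form [3,16]. The term $D_Hb$ is the bulk counterpart of the Hall term in the diffusion action, which for $b=0$ is a total derivative and acts only at the edges [10].

After four differentiations the integral converges, is dominated by $t\sim1/T$, and makes (16) grow as $1/T$. The corrections to (14) carry extra powers of $1/\gamma t$. The terms with frequencies of equal sign, and $C_2$, contain no diffusion pole. All of these are at most logarithmic in $T$ and in $k_F\ell$, and can be dropped when $T\tau$ times these logarithms is small.

{\it Fixed chemical potential.} The fourth derivative of $(u/\sinh u)\cos\theta u$ at $u=0$ is $\frac7{15}+2\theta^2+\theta^4$, and $\int_0^\infty t^2dt/\sinh^2\pi Tt=1/6\pi T^3$. Including $C_1$, we arrive at
\begin{equation}
\langle\Delta\chi^2\rangle=\frac w{L^2}\left(\frac{\partial\langle\chi\rangle}{\partial\mu}\right)^2
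+\frac{D^3}{180\pi^2L^2T}\left(7+30\theta^2+15\theta^4\right), \tag{17}
\end{equation}
with $\theta=D_H/D=\omega_c/\gamma$.

For $\theta\to0$ the second term is $\frac75(\chi_0k_F\ell L_T/L)^2$, which is the plateau found in [4]. While oscillations of $\gamma$ are negligible, it varies as $1+\frac97(\omega_c\tau)^2+\dots$. Merely replacing $D_0$ by $D(B)$ in the weak-field formula would give $1-3(\omega_c\tau)^2$, with the wrong sign.

The first term of (17) is exact at all temperatures. To evaluate it for overlapping Landau levels, use the first harmonic of (5). The oscillating part of the density is $-(B\alpha/\pi^2)\sin(2\pi\mu/\omega_c)$, where
$\alpha=e^{-\pi/\omega_c\tau}(2\pi^2T/\omega_c)/\sinh(2\pi^2T/\omega_c)$.
Since $\partial\langle\chi\rangle/\partial\mu=\partial^2n_e/\partial B^2$, the first term equals
\begin{equation}
144\pi^2\chi_0^2\,\frac{(k_F\ell)^3}{(\omega_c\tau)^6}\,\frac{\ell^2}{L^2}\,\alpha^2\sin^2\frac{2\pi\mu}{\omega_c}. \tag{18}
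\end{equation}
It has one more power of $k_F\ell$ than $C_2$ and $C_3$. For $\omega_c\tau\sim1$ it dominates unless $T\tau<1/k_F\ell$.

{\it Fixed density.} Now $C_1=wn_e^2$ is a constant and drops out. Moreover, $\mu_1-\mu_2=-b\,\nu^{-1}(\partial n_e/\partial B)_\mu$, so that $\eta=-b\,\sigma_{xy}/\nu$, where
\begin{equation}
\sigma_{xy}=\nu D_H+\left(\frac{\partial n_e}{\partial B}\right)_\mu
=\frac{n_e}B-\frac\gamma{\omega_c}\,\sigma_{xx},\qquad\sigma_{xx}=\nu D . \tag{19}
\end{equation}
The first expression is St\v{r}eda's decomposition of the Hall conductivity [17]. The second follows from $(\partial n_e/\partial B)_\mu=(n_e-\nu\mu)/B$, valid in high Landau levels, and is the known SCBA result [12]. Therefore
\begin{equation}
\langle\Delta\chi^2\rangle_{n_e}=\frac{D^3}{180\pi^2L^2T}\left(7+30\theta^2+15\theta^4\right),\qquad
\theta=\frac{\sigma_{xy}}{\sigma_{xx}} . \tag{20}
\end{equation}
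The two thermodynamic ensembles, which are equivalent in weak fields [4], thus differ in the de Haas--van Alphen regime.

As an example, take the center of an isolated Landau level. There (5) gives $\gamma^2=2\omega_c/\pi\tau$, so that $D=R^2\gamma/2$, $\sigma_{xx}=2x/\pi^2$ and $\sigma_{xy}=x/\pi$. Hence $\theta=\pi/2$, and the Hall terms raise the variance (20) by a factor of about 25.

Eq.~(16) also fixes the orientation of the fluctuation pattern. The correlation function of the compressibility is obtained by inserting $t^4/L^2$ into the integrand, and is a cosine transform of a positive function. For any $b$ it is therefore largest at $\eta=0$. Apart from the rigid shift described by $C_1$, the pattern consists of streaks with the slope
\begin{equation}
\frac{d\mu}{dB}=D_H,\qquad\mbox{or}\qquad\frac{dn_e}{dB}=\sigma_{xy}. \tag{21}
\end{equation}
This relation is familiar for spectral gaps [17]. Here it holds for the fluctuations of a metal, whose $\sigma_{xy}$ is not quantized.\\

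\noindent{\bf 5. Results and Discussion: Arbitrary Temperature}

Let now $\omega_c\ll\max(1/\tau,T)$, with the field weak enough for the exponentially small term (18) to be negligible. The Landau susceptibility does not depend on $\mu$ in two dimensions, so $C_1$ can be omitted. Only frequencies of opposite sign contribute. We put $\mu_1=\mu_2$, $\xi=2\pi T\tau$ and $z_p=1+p\xi$.

{\it Three or more impurities.} In units $\ell=1$, Eqs.~(10) and (12) become
\begin{equation}
C_3=8T^2\sum_{p\ge1}p\sum_\pm F(z_p,b_\pm),\qquad
F(z,b)=\frac{|b|}{2\pi}\sum_N\Phi(\lambda_N), \tag{22}
\end{equation}
where $\lambda_N=\int_0^\infty dr\,e^{-zr}f(r)$ and $f={\cal L}_N(|b|r^2/2)$. We need the term of order $b^4$ in $F$.

The function $f$ obeys $-(rf')'+\frac14b^2r^3f=yrf$, with $y=|b|(2N+1)$. Its Laplace transform therefore satisfies
$$(z^2+y)\,\partial_z\lambda+z\lambda=\tfrac14b^2\,\partial_z^3\lambda ,$$
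with $z\lambda\to1$ as $z\to\infty$. Put $s^2=z^2+y$. The left side is $s\,\partial_z(s\lambda)$, and iteration gives
\begin{equation}
\lambda=\frac1s+b^2\,\frac{3s^2-5y}{8s^7}+b^4\,\frac{315s^4-1386ys^2+1155y^2}{128s^{13}}+\dots \tag{23}
\end{equation}
Hence $h(y)\equiv\lambda^n/n=s^{-n}/n+b^2h_1+b^4h_2+\dots$, where
$$h_1=\frac{3s^2-5y}{8s^{n+6}},\qquad
h_2=\frac{(9n+306)s^4-(30n+1356)ys^2+(25n+1130)y^2}{128s^{n+12}} .$$
The Euler--Maclaurin formula for the sum over $N$ reads
\begin{equation}
2|b|\sum_Nh=\int_0^\infty h\,dy+\frac{b^2}6\,h'(0)-\frac{7b^4}{360}\,h'''(0)+\dots \tag{24}
\end{equation}
The $b^4$ term of $4\pi F$ is thus $b^4\sum_{n\ge3}c_nz^{-n-6}$. The three terms of (24) contribute, in order,
\begin{align}
c_n&=\frac{9n^3+408n^2+3116n+6400}{64(n+6)(n+8)(n+10)}-\frac{3n+22}{96}+\frac{7(n+2)(n+4)}{2880}\notag\\
&=\frac{(n-1)(n-2)(7n^3+141n^2+374n-960)}{2880\,(n+6)(n+8)(n+10)} . \tag{25}
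\end{align}
The zeros at $n=1,2$ are as expected, since straight paths with one or two vertices enclose no area.

The value $c_3=1/1144$ can be checked independently. The $n=3$ term of $F$ is an integral over triangles with sides $l_i$ and area ${\cal A}$:
\begin{equation}
\frac1{12\pi^2}\int\frac{dl_1dl_2dl_3}{\cal A}\,e^{-z(l_1+l_2+l_3)}\cos b{\cal A}. \tag{26}
\end{equation}
Put $l_1=u_2+u_3$ and cyclically, so that ${\cal A}^2=u_1u_2u_3(u_1+u_2+u_3)$. The coefficient of $b^4$ is then a Dirichlet integral,
$$\frac1{144\pi^2}\,\frac{\Gamma(5/2)^3}{\Gamma(15/2)}\,\frac{8!}{(2z)^9}=\frac1{4\pi\cdot1144\,z^9},$$
in agreement with (25).

It was stated in [4] that further three-impurity diagrams affect the ballistic coefficient. However, the six contractions of three vertices between the loops are precisely the three diffuson and the three cooperon terms of (8). In every other three-impurity diagram one of the loops visits at most two points. Such diagrams belong to $C_1$ or $C_2$, and do not contribute at the order of $c_3$.

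{\it Two impurities.} We restore $\ell$. For $r\ll R$ and $\epsilon>0$, Eq.~(6) reduces to
$$g=-\frac m{\sqrt{2\pi k_Fr}}\exp\left[i\left(k_Fr+\frac\pi4-\frac{B^2r^3}{24k_F}\right)-\frac r{2\ell}-\frac{\epsilon r}{v_F}\right].$$
The cubic phase is known from the theory of Friedel oscillations in a weak field [18]. The field dependence of the amplitude is smaller by $1/k_Fr$. Since $g^2$ has no slowly varying part, the denominator in (7) can be replaced by unity, and
\begin{equation}
C_2=\frac{2T^2}{\pi\ell^2}\,{\rm Re}\sum_{p\ge1}p\int\frac{dr}r\,
\exp\left[-\frac{2z_pr}\ell-i(B_1^2-B_2^2)\,a(r)\right],\qquad a=\frac{r^3}{12k_F}. \tag{27}
\end{equation}
The derivatives in (1), taken at $B_1=B_2=B$, insert the factor $|2ia+4B^2a^2|^2=4a^2+16B^4a^4$. The integral is then elementary.

{\it The variance.} Adding the two parts, and using $T^2\ell^4=36\,\xi^2(\chi_0k_F\ell)^2$, we obtain
\begin{equation}
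\frac{\langle\Delta\chi^2\rangle}{\chi_0^2}=\frac{72}\pi\,(k_F\ell)^2\,\frac{\ell^2}{L^2}\,\xi^2\sum_{p\ge1}p\,X(1+p\xi), \tag{28}
\end{equation}
\begin{equation}
X(z)=24\beta\sum_{n\ge3}\frac{c_n}{z^{n+6}}+\frac5{96\,(k_F\ell)^2z^6}+\frac{1925\,(\omega_c\tau)^4}{256\,z^{12}} . \tag{29}
\end{equation}
Here $\beta=2$ in linear response, $B\min(L_T^2,\ell_T^2)\ll1$, and $\beta=1$ in the opposite case, when the cooperon is suppressed. Between these limits the cooperon part follows from (22).

For $T\tau\ll1$ only the first term of (29) matters, and large $n$ dominate. With $c_n\simeq7n^2/2880$ one finds $\delta\chi=\sqrt{14/5}\;\chi_0k_F\ell L_T/L$ for $\beta=2$. Since $\sqrt{14/5}=1.673$, this reproduces [3].

For $T\tau\gg1$ we keep $n=3$ and set $z_p=p\xi$:
\begin{equation}
\frac{\langle\Delta\chi^2\rangle}{\chi_0^2}=\frac{\ell^2}{L^2}\left[
\frac{\beta\,(k_F\ell)^2}{800800\,(T\tau)^7}+\frac{15\,\zeta(5)}{4\pi\,\xi^4}
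+\frac{17325\,\zeta(11)}{32\pi}\,\frac{(k_F\ell)^2(\omega_c\tau)^4}{\xi^{10}}\right]. \tag{30}
\end{equation}
The first term is the law of [4], now with its coefficient. In linear response it gives
\begin{equation}
\delta\chi=\frac{\chi_0k_F\ell}{\sqrt{400400}}\,\frac\ell L\left(\frac{\ell_T}\ell\right)^{7/2}. \tag{31}
\end{equation}
The second term of (30) overtakes it at
\begin{equation}
T_*\tau\simeq0.15\,(k_F\ell)^{2/3}, \tag{32}
\end{equation}
which is far below the Fermi energy. Above $T_*$ one has $\delta\chi\propto T^{-2}$. For $k_F\ell=100$, Eq.~(32) gives $T_*\tau\approx3$, so the range of (31) is narrow in practice.

The third term of (30) exceeds the first when $\omega_c\tau>0.23\,\xi^{3/4}$. For large $T\tau$ this happens while $\omega_c$ is still much smaller than $T$. The variance then leaves its plateau and rises, and eventually $\delta\chi\propto B^2T^{-5}$.\\

\noindent{\bf 6. Three Dimensions}

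Consider the diffusion regime in a cube of volume $L^3$, at fixed density, with ${\bf B}$ along $z$ and the cooperon suppressed. Quantum oscillations of $\nu$ are now of relative order $(\omega_c/\mu)^{1/2}$. We may thus put $\gamma=1/\tau$ and $\mu_1=\mu_2$ at any fixed $\omega_c\tau$.

As in (12), the slowly varying part of $G_1G_2$ is a sum over classical flights, which are now helices. To first order in ${\bf b}={\bf B}_1-{\bf B}_2$, the two actions differ by the line integral of the vector potential of ${\bf b}$. Splitting this into the integral along the chord $\boldsymbol\rho$ and the flux through the vector area ${\bf S}$ between helix and chord, we have
\begin{equation}
P_-=\frac1\tau\int_0^\infty dt\,e^{-(1/\tau+\omega)t}\;
\overline{e^{-i{\bf b}\cdot{\bf S}(t)}\,e^{-i\boldsymbol\rho(t)\cdot\hat{\bf q}}} . \tag{33}
\end{equation}
Here $\hat{\bf q}$ is the kinetic momentum in the field ${\bf b}$, and the bar averages over the initial direction. The projection of the helix on the $xy$ plane is given by (13), with $v_F^2$ averaging to $\frac23v_F^2$. The components $S_x$ and $S_y$ average to zero. Expanding (33) gives
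$$\frac{1-P_-}\tau=\omega+D(\hat q_x^2+\hat q_y^2)+D_\|\hat q_z^2+i\theta Db_z,$$
where $\theta=\omega_c\tau$, $D_\|=v_F\ell/3$ and $D=D_\|/(1+\theta^2)$.

Rescaling the coordinates turns this into isotropic diffusion in a field of magnitude $\kappa$, with $\kappa^2=D^2b_z^2+DD_\|(b_x^2+b_y^2)$. The steps that led to (16) now give
\begin{equation}
\frac{\langle\Delta\Omega_1\Delta\Omega_2\rangle}{L^3}\simeq\frac{2T^2}{D\sqrt{D_\|}}
\int_0^\infty\frac{dt}{t\sinh^2\pi Tt}\,\frac{\cos(\theta Db_zt)}{(4\pi t)^{3/2}}\,\frac{\kappa t}{\sinh\kappa t}. \tag{34}
\end{equation}
We extract the terms quartic in ${\bf b}$ and use $\int_0^\infty u^{3/2}du/\sinh^2u=3\sqrt\pi\,\zeta(3/2)/2^{5/2}$. The covariance of the susceptibility tensor is
\begin{equation}
\langle\Delta\chi_{ij}\Delta\chi_{kl}\rangle=\frac{3\,\zeta(3/2)}{2^{9/2}\pi^{7/2}L^3D\sqrt{D_\|T}}\;
\frac{\partial^4W}{\partial b_i\partial b_j\partial b_k\partial b_l}, \tag{35}
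\end{equation}
where $W=\frac7{360}\kappa^4+\frac1{12}\kappa^2(\theta Db_z)^2+\frac1{24}(\theta Db_z)^4$. In particular,
\begin{equation}
\frac{\langle\Delta\chi_{xz}^2\rangle}{\langle\Delta\chi_{zz}^2\rangle}
=\frac{(1+\theta^2)(7+15\theta^2)}{3\,(7+30\theta^2+15\theta^4)} . \tag{36}
\end{equation}
At $\theta=0$ this is the ratio $1/3$ of [3,4]. It drops below $1/3$ at finite Hall angle and returns to $1/3$ for $\theta\gg1$.\\

\noindent{\bf 7. Conclusions}

The theory of mesoscopic orbital magnetism has been extended from $\omega_c\tau\ll1$ to arbitrary $\omega_c\tau$, at arbitrary $T\tau$. At low temperature the variance is given by (17) or (20), according to the ensemble, and the fluctuations line up with the slope $dn_e/dB=\sigma_{xy}$. In weak fields, (28) and (29) cover the whole range of $T\tau$. They supply the coefficient of the $T^{-7/2}$ law and reveal two further regimes, $\delta\chi\propto T^{-2}$ and $\delta\chi\propto B^2T^{-5}$. The three-dimensional tensor is given by (35).

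When $T\tau$ and $\omega_c\tau$ are both of order unity, the answer remains in the form of the explicit sums and integrals of Sec.~3. We have not treated edges, low Landau levels, the localized regime, smooth or non-Gaussian disorder, or interactions. Of these, interactions should matter most for the term (18), because the uniform shift of the potential that produces it would be screened.\\

\noindent{\bf References}
\begin{enumerate}
\item Akkermans E. and Shapiro B. 1990 Europhys.\ Lett.\ {\bf 11}, 467.
\item Oh S., Zyuzin A.Yu. and Serota R.A. 1991 Phys.\ Rev.\ {\bf B44}, 8858.
\item Raveh A. and Shapiro B. 1992 Europhys.\ Lett.\ {\bf 19}, 109.
\item Shapiro B. 1998 Orbital Magnetism in Disordered Mesoscopic Metals, arXiv:cond-mat/9810330.
\item McCann E. and Richter K. 1999 arXiv:cond-mat/9903266.
\item Goldstein M. and Berkovits R. 2003 arXiv:cond-mat/0308222.
\item Ginossar E. et al.\ 2010 Phys.\ Rev.\ {\bf B81}, 155448.
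\item Xiong S. and Stone A.D. 1992 Phys.\ Rev.\ Lett.\ {\bf 68}, 3757.
\item Maslov D.L. and Loss D. 1993 Phys.\ Rev.\ Lett.\ {\bf 71}, 4222; Khmel'nitskii D.E. and Yosefin M. 1994 Surf.\ Sci.\ {\bf 305}, 507.
\item Xiong S., Read N. and Stone A.D. 1997 Phys.\ Rev.\ {\bf B56}, 3982.
\item Ando T. and Uemura Y. 1974 J.\ Phys.\ Soc.\ Japan {\bf 36}, 959.
\item Ando T., Fowler A.B. and Stern F. 1982 Rev.\ Mod.\ Phys.\ {\bf 54}, 437; Dmitriev I.A., Mirlin A.D., Polyakov D.G. and Zudov M.A. 2012 Rev.\ Mod.\ Phys.\ {\bf 84}, 1709.
\item Altshuler B.L. and Shklovskii B.I. 1986 Sov.\ Phys.\ JETP {\bf 64}, 127.
\item Altland A. and Gefen Y. 1995 Phys.\ Rev.\ {\bf B51}, 10671.
\item Kawabata A. 1984 J.\ Phys.\ Soc.\ Japan {\bf 53}, 3540.
\item Nesvizhskii A.I. and Zyuzin A.Yu. 1996 arXiv:cond-mat/9605076.
\item St\v{r}eda P. 1982 J.\ Phys.\ {\bf C15}, L717.
\item Sedrakyan T.A., Mishchenko E.G. and Raikh M.E. 2007 Phys.\ Rev.\ Lett.\ {\bf 99}, 036401.
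\end{enumerate}

\end{document}
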